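\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ$\hfil}}}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\dv}{\dashv}
\newcommand{\od}{\odot}
\newcommand{\opl}{\oplus}
\newcommand{\ola}{\overleftarrow}
\newcommand{\ora}{\overrightarrow}
\newcommand{\ie}{\text{\rm !`}}
\newcommand{\cs}[2]{\langle #1,\,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
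\newcommand{\si}{\sigma}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sPd}{\mathsf{P}^{\dag}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\syd}{\mathsf{y}^{\dag}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\ssd}{\mathsf{s}^{\dag}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbPd}{\mathbb{P}^{\dag}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\hT}{\hat{T}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\PX}{\sP X}
\newcommand{\PY}{\sP Y}
\newcommand{\PdX}{\sPd X}
\newcommand{\PdY}{\sPd Y}
\newcommand{\olphi}{\ola{\phi}}
\newcommand{\olpsi}{\ola{\psi}}
\newcommand{\ophi}{\ora{\phi}}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\QCls}{\CQ\text{-}\mathbf{Cls}}
\newcommand{\QInt}{\CQ\text{-}\mathbf{Int}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\TMon}{\bbT\text{-}\mathbf{Mon}}
\newcommand{\TQ}{(\bbT,\CQ)}
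\newcommand{\TQCat}{\TQ\text{-}\mathbf{Cat}}
\newcommand{\lamQAlg}{(\lam,\CQ)\text{-}\mathbf{Alg}}

\title{Lax distributive laws for topology, via Kleisli monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\CQ$ be a small quantaloid. Lai, Shen and Tholen proved that the presheaf
2-monad $\bbP$ on $\QCat$, the copresheaf 2-monad $\bbPd$ and their two
composites distribute laxly over $\bbP$, and they determined the lax algebras in
each case. We give a short, self-contained proof. Its main step shows that, if
the unit of a 2-monad factors naturally through the co-Yoneda embedding, then
its lax algebras are its Kleisli monoids. For three of the four 2-monads the
lax algebras can then be read off from the adjunction that defines the 2-monad,
and the fourth needs one line of calculation.
\end{abstract}

\section{Introduction}

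\emph{Monoidal Topology} \cite{HST} describes a space by a convergence relation,
subject to two axioms that involve a monad and a lax extension of it to
relations. Lai, Shen and Tholen \cite{LST} replace sets and relations by
categories and distributors enriched in a small quantaloid $\CQ$. They show that
four basic 2-monads on $\QCat$ each have a unique flat lax distributive law over
the presheaf 2-monad, and a unique flat lax extension to $\QDist$. The lax
algebras are
\begin{itemize}
\item the $\CQ$-closure spaces, for the presheaf 2-monad $\bbP$;
\item the monads in $\QDist$, for the copresheaf 2-monad $\bbPd$, whose law is
even strict;
\item the $\CQ$-interior spaces, for the double presheaf 2-monad $\bbP\bbPd$;
\item again the $\CQ$-closure spaces, for the double copresheaf 2-monad
$\bbPd\bbP$.
\end{itemize}
Most of the work in \cite{LST} goes into the last three items. Each has its own
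three-step calculation, based on explicit formulas for the law and the monad
multiplication and on a list of ten preparatory lemmas.

This paper proves the whole result (Theorem \ref{main}) and replaces those three
calculations by one argument. Each of the three 2-monads $\bbT=(T,m,e)$ receives
a natural transformation from $\sPd$ that respects the units. This alone forces
every lax algebra structure $X\oto TX$ to be the graph of a $\CQ$-functor
$\nu:X\to TX$, and the axioms then say that $\nu$ is a Kleisli monoid (Theorem
\ref{Kleisli}). If $\bbT$ is induced by an adjunction with left adjoint $F$,
Kleisli composition is ordinary composition of endomorphisms of $FX$, so that
the three descriptions follow at once. The laws and multiplications of the
double monads are never computed, and no use is made of completeness, of the
adjoint functor theorem or of Isbell adjunctions. The laws themselves are
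obtained in Section \ref{Flat} by writing distributors as cospans of
$\CQ$-functors. We also prove the strictness for $\bbPd$, which \cite{LST}
leaves to the reader.

Several ideas come from earlier work. The formula for the lax extension is due
to Akhvlediani, Clementino and Tholen \cite{ACT}. Theorem \ref{flat} is due to
Lai and Tholen \cite{LT} and, for distributive laws, to \cite{LST}, and our
uniqueness arguments are essentially theirs. Its cospan form is noted as a
consequence in \cite[Section 8]{LST}, while we prove it first and derive the
axioms from it. Cospans were used for lifting functors to distributors by
B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil \cite{BKPV}. Kleisli monoids go
back to G\"ahler \cite{Gahler}. The closest predecessor of Theorem \ref{Kleisli}
is Seal's identification of lax algebras with Kleisli monoids for monads on
$\mathbf{Set}$ that factor coherently through complete lattices \cite{Seal}; see
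also \cite[Chapter IV]{HST} and \cite{HS}. We borrow its key idea, which in
topological terms is that the neighbourhood filter of a point converges to that
point. Our contribution is to carry this idea over to $\QCat$, where one natural
transformation suffices as hypothesis, and to derive the theorem of \cite{LST}
from it. None of the results just mentioned is assumed; we use only the
definitions and the Yoneda lemma, as recalled in Section \ref{Prelim}.

\section{Quantaloid-enriched categories, distributors and cospans}\label{Prelim}

We keep the conventions of \cite{LST} and refer to \cite{Stubbe05} for the
elementary theory. Fix a small \emph{quantaloid} $\CQ$, that is, a small category
whose hom-sets are complete lattices under $\preceq$ and whose composition
preserves joins in each variable. Its residuals are defined by
$u\preceq v\rda w\iff v\circ u\preceq w\iff v\preceq w\lda u$.

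A \emph{$\CQ$-category} $X$ is a set whose elements have types
$|x|\in\operatorname{ob}\CQ$, with arrows $X(x,x'):|x|\to|x'|$ such that
$1_{|x|}\preceq X(x,x)$ and $X(x',x'')\circ X(x,x')\preceq X(x,x'')$. We write
$x\leq x'$ if $|x|=|x'|$ and $1_{|x|}\preceq X(x,x')$, and call $X$
\emph{separated} if $\leq$ is antisymmetric. A \emph{$\CQ$-functor} $f:X\to Y$ is
a type-preserving map with $X(x,x')\preceq Y(fx,fx')$; it is \emph{fully
faithful} if equality holds. In particular, a $\CQ$-functor with a left inverse
is fully faithful. Ordering $\CQ$-functors pointwise gives the 2-category
$\QCat$.

A \emph{$\CQ$-distributor} $\phi:X\oto Y$ is a family of arrows
$\phi(x,y):|x|\to|y|$ with
$Y(y,y')\circ\phi(x,y)\circ X(x',x)\preceq\phi(x',y')$. With the composition
$(\psi\circ\phi)(x,z)=\bigvee_y\psi(y,z)\circ\phi(x,y)$ and the pointwise order,
these form the quantaloid $\QDist$. A $\CQ$-functor $f:X\to Y$ has a \emph{graph}
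$f_*(x,y)=Y(fx,y)$ and a \emph{cograph} $f^*(y,x)=Y(y,fx)$; the identity
distributor on $X$ is $1_X^*$. One has $f_*\dv f^*$ and
\[(g^*\circ\phi\circ f_*)(x,y)=\phi(fx,gy),\qquad
f\leq g\iff g_*\preceq f_*,\qquad f\dv g\iff f_*=g^*,\]
whenever the expressions make sense.

Let $\{q\}$ be the one-object $\CQ$-category with hom $1_q$. The
\emph{presheaves} $\si:X\oto\{q\}$ and the \emph{copresheaves}
$\tau:\{q\}\oto X$, with $q$ as their type, form separated $\CQ$-categories
$\PX$ and $\PdX$, where $\PX(\si,\si')=\si'\lda\si$ and
$\PdX(\tau,\tau')=\tau'\rda\tau$. The \emph{transposes}
$\olphi y=\phi(-,y)$ and $\ophi x=\phi(x,-)$ give bijections
\begin{equation}\label{bij}
\QCat(Y,\PX)\cong\QDist(X,Y)\cong\QCat(X,\PdY),
\end{equation}
of which the first preserves and the second reverses the order. The transposes
of $1_X^*$ are the \emph{(co-)Yoneda embeddings} $\sy_X:X\to\PX$ and
$\syd_X:X\to\PdX$. The Yoneda lemma says that $\PX(\sy_Xx,\si)=\si(x)$ and
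$\PdX(\tau,\syd_Xx)=\tau(x)$, so both embeddings are fully faithful.

For $\phi:X\oto Y$ define $\phi^{\od}:\PY\to\PX$ by $\si\mapsto\si\circ\phi$ and
$\phi^{\opl}:\PdX\to\PdY$ by $\tau\mapsto\phi\circ\tau$. Then
$\phi^{\od}\cdot\sy_Y=\olphi$ and $\phi^{\opl}\cdot\syd_X=\ophi$, and
$f_*\dv f^*$ induces the adjunctions
\[f_!:=(f^*)^{\od}\ \dv\ f^!:=(f_*)^{\od},\qquad
f^{\ie}:=(f^*)^{\opl}\ \dv\ f_{\ie}:=(f_*)^{\opl}.\]
The two bijections in \eqref{bij} are 2-adjunctions. They induce the
\emph{presheaf 2-monad} $\bbP=(\sP,\sfs,\sy)$, with $\sP f=f_!$ and
$\sfs_X=\sy_X^!$, and the \emph{copresheaf 2-monad} $\bbPd=(\sPd,\ssd,\syd)$,
with $\sPd f=f_{\ie}$ and $\ssd_X=(\syd_X)^{\ie}$.

For a cospan of $\CQ$-functors $u:X\to Z$, $v:Y\to Z$ we put
\[\cs{u}{v}:=v^*\circ u_*:X\oto Y,\qquad\text{so that}\quad
\cs{u}{v}(x,y)=Z(ux,vy).\]
Thus $f_*=\cs{f}{1}$ and $f^*=\cs{1}{f}$. By the Yoneda lemma, every
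$\phi:X\oto Y$ comes from a cospan:
\begin{equation}\label{yoneda}
\phi=\cs{\sy_X}{\olphi}=\cs{\ophi}{\syd_Y}.
\end{equation}
The definitions of $\CQ$-functor and $\CQ$-category give three rules:
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em]
\item $\cs{u}{v}\preceq\cs{w\cdot u}{w\cdot v}$, with equality if $w$ is fully
faithful;
\item $\cs{u}{v}\preceq\cs{u'}{v'}$ if $u'\leq u$ and $v\leq v'$;
\item $\cs{v}{w}\circ\cs{u}{v}\preceq\cs{u}{w}$.
\end{enumerate}
Evaluating at an object, and noting that \eqref{yoneda} gives
$\phi^{\od}=\sfs_X\cdot\olphi_!$, one also finds
\begin{equation}\label{transpose}
\ola{\psi\circ\phi}=\phi^{\od}\cdot\olpsi=\sfs_X\cdot\olphi_!\cdot\olpsi,\qquad
\ola{\phi\circ f^*}=f_!\cdot\olphi,\qquad
\ola{g^*\circ\phi}=\olphi\cdot g.
\end{equation}
Finally, let $\phi=\cs{u}{v}$. Since $(u_!)_*=(u^!)^*$ and
$(v_{\ie})^*=(v^{\ie})_*$, we have
\begin{equation}\label{PandPd}
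\cs{u_!}{v_!}=(u^!\cdot v_!)^*=(\phi^{\od})^*,\qquad
\cs{u_{\ie}}{v_{\ie}}=(v^{\ie}\cdot u_{\ie})_*=(\phi^{\opl})_*.
\end{equation}

The following facts are well known.

\begin{lem}\label{KZ}
\begin{enumerate}[label={\rm(\arabic*)}]
\item A $\CQ$-functor $c:\PX\to\PX$ satisfies $\sy_X\leq c\cdot\sy_X$ if, and
only if, $1\leq c$.
\item $\sfs_X\dv\sy_{\PX}$,\quad $\syd_{\PdX}\dv\ssd_X$\quad and\quad
$(\sy_X)_!\leq\sy_{\PX}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\sy_X\leq c\cdot\sy_X$, then
$\cs{\sy_X}{1}\preceq\cs{c\cdot\sy_X}{c}\preceq\cs{\sy_X}{c}$, which transposes
to $1\leq c$. The converse is trivial.

(2) As $\sfs_X\cdot\sy_{\PX}=1$, part (1) gives $1\leq\sy_{\PX}\cdot\sfs_X$,
hence the first adjunction. The second is dual. Also
$(\sy_X)_!\leq\sy_{\PX}\cdot\sfs_X\cdot(\sy_X)_!=\sy_{\PX}$.
\end{proof}

\section{Lax distributive laws, lax extensions and their algebras}\label{Laws}

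Let $\bbT=(T,m,e)$ be a 2-monad on $\QCat$. The definitions of this section are
those of \cite{LST}.

\begin{defn}
A \emph{(lax) distributive law} of $\bbT$ over $\bbP$ is a family of
$\CQ$-functors $\lam_X:T\PX\to\sP TX$ such that, for all $f:X\to Y$,
\begin{enumerate}[label=(\alph*)]
\item $(Tf)_!\cdot\lam_X\leq\lam_Y\cdot T(f_!)$,
\item $\sy_{TX}\leq\lam_X\cdot T\sy_X$,
\item $\sfs_{TX}\cdot(\lam_X)_!\cdot\lam_{\PX}\leq\lam_X\cdot T\sfs_X$,
\item $(e_X)_!\leq\lam_X\cdot e_{\PX}$,
\item $(m_X)_!\cdot\lam_{TX}\cdot T\lam_X\leq\lam_X\cdot m_{\PX}$.
\end{enumerate}
It is \emph{flat} if (b) is an equality, and \emph{strict} if all five are. The
2-category $\lamQAlg$ of \emph{lax $\lam$-algebras} has as objects the pairs
$(X,p:TX\to\PX)$ satisfying (f) and (g), and as morphisms $(X,p)\to(Y,q)$ the
$\CQ$-functors $f:X\to Y$ satisfying (h):
\begin{enumerate}[label=(\alph*),start=6]
\item $\sy_X\leq p\cdot e_X$,
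\item $\sfs_X\cdot p_!\cdot\lam_X\cdot Tp\leq p\cdot m_X$,
\item $f_!\cdot p\leq q\cdot Tf$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{lax extension} of $\bbT$ to $\QDist$ assigns to each $\phi:X\oto Y$ a
$\CQ$-distributor $\hT\phi:TX\oto TY$ such that
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item $\phi\preceq\phi'$ implies $\hT\phi\preceq\hT\phi'$,
\item $\hT\psi\circ\hT\phi\preceq\hT(\psi\circ\phi)$,
\item $(Tf)_*\preceq\hT(f_*)$ and $(Tf)^*\preceq\hT(f^*)$,
\item $\phi\circ e_X^*\preceq e_Y^*\circ\hT\phi$,
\item $\hT\hT\phi\circ m_X^*\preceq m_Y^*\circ\hT\phi$.
\end{enumerate}
It is \emph{flat} if $\hT1_X^*=1_{TX}^*$ for all $X$. The 2-category $\TQCat$ of
\emph{$\TQ$-categories} has as objects the pairs $(X,\al:X\oto TX)$ satisfying
(F) and (G), and as morphisms $(X,\al)\to(Y,\be)$ the $\CQ$-functors $f:X\to Y$
satisfying (H):
\begin{enumerate}[label=(\Alph*),start=6]
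\item $1_X^*\preceq e_X^*\circ\al$,
\item $\hT\al\circ\al\preceq m_X^*\circ\al$,
\item $\al\circ f^*\preceq(Tf)^*\circ\be$.
\end{enumerate}
\end{defn}

All 2-categories of structured $\CQ$-categories in this paper take their 2-cells
from $\QCat$. All isomorphisms between them leave the underlying
$\CQ$-categories and $\CQ$-functors unchanged, so 2-cells need no further
mention.

We need only one direction of the correspondence between laws and extensions
given in \cite{Tholen,LST}.

\begin{prop}\label{dictionary}
Let $\hT$ be a lax extension of $\bbT$, and let $\lam_X:T\PX\to\sP TX$ be
$\CQ$-functors with $\ola{\hT\phi}=\lam_X\cdot T\olphi$ for all $\phi:X\oto Y$.
Then $\lam$ is a distributive law, and $\lamQAlg\cong\TQCat$. The law is flat if
$\hT$ is, and it is strict if {\rm(E2)--(E5)} are equalities.
\end{prop}

\begin{proof}
Put $\ep_X=(\sy_X)_*:X\oto\PX$. Its transpose is $1_{\PX}$, so the distributors
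\[\hT\ep_X,\qquad\hT\hT\ep_X,\qquad\ep_X\circ f^*,\qquad\ep_{\PX}\circ\ep_X\]
have the transposes $\lam_X$, $\lam_{TX}\cdot T\lam_X$, $f_!$ and $\sfs_X$. By
\eqref{transpose}, the two sides of each of (a)--(e) are therefore the transposes
of the two sides of the corresponding line below:
\begin{align*}
&\text{(a)}&\hT\ep_X\circ(Tf)^*&\preceq\hT(\ep_X\circ f^*)
 &&\text{(by (E3), (E2))}\\
&\text{(b)}&1_{TX}^*&\preceq\hT1_X^*&&\text{(by (E3))}\\
&\text{(c)}&\hT\ep_{\PX}\circ\hT\ep_X&\preceq\hT(\ep_{\PX}\circ\ep_X)
 &&\text{(by (E2))}\\
&\text{(d)}&\ep_X\circ e_X^*&\preceq e_{\PX}^*\circ\hT\ep_X&&\text{(by (E4))}\\
&\text{(e)}&\hT\hT\ep_X\circ m_X^*&\preceq m_{\PX}^*\circ\hT\ep_X
 &&\text{(by (E5))}.
\end{align*}
In the same way, (f), (g), (h) are the transposes of (F), (G), (H) for
$p=\ola{\al}$ and $q=\ola{\be}$.
\end{proof}

\section{Flat distributive laws via cospans}\label{Flat}

For a 2-functor $T$ on $\QCat$ and $\phi:X\oto Y$, put
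\begin{equation}\label{defT}
\hT\phi:=\cs{T\sy_X}{T\olphi},\qquad\lam_X:=\ola{(T\sy_X)_*}.
\end{equation}
By \eqref{transpose} we have $\ola{\hT\phi}=\lam_X\cdot T\olphi$. The next lemma
allows us to compute $\hT\phi$ from any cospan that presents $\phi$.

\begin{lem}\label{cospan}
If $T\sy_Z$ is fully faithful, then $\hT\cs{u}{v}=\cs{Tu}{Tv}$ for all
$u:X\to Z$ and $v:Y\to Z$.
\end{lem}

\begin{proof}
Let $\phi=\cs{u}{v}$, and define $n:Z\to\PX$ by $nz=Z(u-,z)$. Then
\[\sy_X\leq n\cdot u,\qquad n\cdot v=\olphi,\qquad
u_!\cdot\sy_X=\sy_Z\cdot u,\qquad u_!\cdot\olphi\leq\sy_Z\cdot v,\]
the last being the transpose of $\phi\circ u^*\preceq v^*$. Using (C1) and (C2),
first with $w=Tn$ and then with $w=T(u_!)$, we get
\[\cs{Tu}{Tv}\preceq\cs{T\sy_X}{T\olphi}
\preceq\cs{T\sy_Z\cdot Tu}{T\sy_Z\cdot Tv}=\cs{Tu}{Tv}.\qedhere\]
\end{proof}

We also note that, for any natural transformation $\kappa:S\to T$ of
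endofunctors of $\QCat$, rule (C1) with $w=\kappa_Z$ gives
\begin{equation}\label{natural}
\cs{Su}{Sv}\preceq\cs{Tu\cdot\kappa_X}{Tv\cdot\kappa_Y}
=\kappa_Y^*\circ\cs{Tu}{Tv}\circ(\kappa_X)_*.
\end{equation}

\begin{thm}\label{flat}
Let $\bbT$ be a 2-monad on $\QCat$ with all $T\sy_X$ fully faithful. Then
\eqref{defT} defines the only flat lax extension of $\bbT$ to $\QDist$ and the
only flat distributive law of $\bbT$ over $\bbP$, and $\lamQAlg\cong\TQCat$.
\end{thm}

\begin{proof}
{\bf Step 1.} Existence. (E1) follows from (C2). Lemma \ref{cospan}, applied to
$\cs{f}{1}$ and $\cs{1}{f}$, gives (E3) with equalities, and hence flatness. For
(E2), rule (C1) with $w=T(\phi^{\od})$ yields
$\hT\psi\preceq\cs{T\olphi}{T\ola{\psi\circ\phi}}$, so that by (C3)
\[\hT\psi\circ\hT\phi\preceq
\cs{T\olphi}{T\ola{\psi\circ\phi}}\circ\cs{T\sy_X}{T\olphi}
\preceq\hT(\psi\circ\phi).\]
If $\phi=\cs{u}{v}$, then $\hT\phi=\cs{Tu}{Tv}$ and $\hT\hT\phi=\cs{TTu}{TTv}$.
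Since $(\kappa_X)_*\dv\kappa_X^*$, conditions (E4) and (E5) are thus
\eqref{natural} for $\kappa=e$ and $\kappa=m$. Proposition \ref{dictionary} now
shows that $\lam$ is a flat distributive law with $\lamQAlg\cong\TQCat$.

{\bf Step 2.} Uniqueness of the extension. Let $\tT$ be any flat lax extension
and $\phi=v^*\circ u_*$. From (E1)--(E3) we obtain $\cs{Tu}{Tv}\preceq\tT\phi$
and
\[(Tv)_*\circ\tT\phi\circ(Tu)^*\preceq\tT(v_*\circ\phi\circ u^*)
\preceq\tT1_Z^*=1_{TZ}^*.\]
The latter means $\tT\phi\preceq\cs{Tu}{Tv}$. Hence $\tT\phi=\cs{Tu}{Tv}$, and
$\tT=\hT$ by \eqref{yoneda}.

{\bf Step 3.} Uniqueness of the law. For any flat distributive law $\lam'$,
\begin{align*}
(T\sy_X)_*&\preceq\cs{\lam'_X\cdot T\sy_X}{\lam'_X}=\cs{\sy_{TX}}{\lam'_X}
 &&\text{((C1), flatness)}\\
&\preceq\cs{\sy_{T\PX}\cdot T\sy_X}{(T\sy_X)_!\cdot\lam'_X}
 &&\text{((C1), naturality of $\sy$)}\\
&\preceq\cs{\sy_{T\PX}\cdot T\sy_X}{\lam'_{\PX}\cdot T\sy_{\PX}}
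 &&\text{((a), Lemma \ref{KZ}(2))}\\
&=\cs{\sy_{T\PX}\cdot T\sy_X}{\sy_{T\PX}}=(T\sy_X)_*.
 &&\text{(flatness, (C1))}
\end{align*}
So $(T\sy_X)_*=\cs{\sy_{TX}}{\lam'_X}$, which transposes to $\lam_X=\lam'_X$.
\end{proof}

\begin{rem}
The hypothesis is also necessary. Step 2 does not use it, and for $u=v=f$ it
shows that a 2-functor with a flat lax extension preserves fully faithful
$\CQ$-functors.
\end{rem}

\section{Lax algebras as Kleisli monoids}\label{KleisliSec}

\begin{defn}
A \emph{Kleisli monoid} of $\bbT$ is a $\CQ$-category $X$ with a $\CQ$-functor
$\nu:X\to TX$ such that
\[\nu\leq e_X\qquad\text{and}\qquad\nu\leq m_X\cdot T\nu\cdot\nu.\]
A morphism $(X,\nu)\to(Y,\mu)$ is a $\CQ$-functor $f:X\to Y$ with
$\mu\cdot f\leq Tf\cdot\nu$. We write $\TMon$ for the resulting 2-category.
\end{defn}

These inequalities are opposite to those in \cite{Seal}, because the order of
$\PdX$ is opposite to that of $\QDist$.

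\begin{thm}\label{Kleisli}
Let $\bbT$ be a 2-monad on $\QCat$ that admits a natural transformation
$\iota:\sPd\to T$ with $\iota\cdot\syd=e$. Then Theorem {\rm\ref{flat}} applies
to $\bbT$, and $\nu\mapsto\nu_*$ defines an isomorphism $\TMon\cong\TQCat$.
\end{thm}

\begin{proof}
{\bf Step 1.} Two left inverses. The $\CQ$-functor
$g=\iota_X\cdot\ora{\sy_X^*}:\PX\to TX$ satisfies
$g\cdot\sy_X=\iota_X\cdot\syd_X=e_X$. So $m_X\cdot Tg$ is left inverse to
$T\sy_X$, and Theorem \ref{flat} applies. Next,
\[r:=m_X\cdot\iota_{TX}:\sPd TX\to TX\]
is left inverse to $\syd_{TX}$. As a retract of $\sPd TX$, the $\CQ$-category
$TX$ is separated, so $\nu\mapsto\nu_*$ is injective.

{\bf Step 2.} If $(X,\al)$ is a $\TQ$-category, then $\al=\nu_*$ for
$\nu:=r\cdot\ora{\al}$. One inequality is (C1):
\[\al=\cs{\ora{\al}}{\syd_{TX}}\preceq\cs{r\cdot\ora{\al}}{r\cdot\syd_{TX}}
=\nu_*.\]
For the other, let $x\in X$ and $\theta=\ora{\al}x=\al^{\opl}(\syd_Xx)$. By
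\eqref{PandPd}, and \eqref{natural} for $\kappa=\iota$,
\[1_{|x|}\preceq(\al^{\opl})_*(\syd_Xx,\theta)
\preceq\hT\al(\iota_X\syd_Xx,\iota_{TX}\theta)=\hT\al(e_Xx,\iota_{TX}\theta).\]
Since (F) gives $1_{|x|}\preceq\al(x,e_Xx)$, it follows from (G) that
\[1_{|x|}\preceq\hT\al(e_Xx,\iota_{TX}\theta)\circ\al(x,e_Xx)
\preceq\al(x,m_X\iota_{TX}\theta)=\al(x,\nu x).\]
Thus $\nu_*(x,t)\preceq TX(\nu x,t)\circ\al(x,\nu x)\preceq\al(x,t)$ for all
$t\in TX$.

{\bf Step 3.} Let $\nu:X\to TX$ and $\mu:Y\to TY$ be any $\CQ$-functors. By
Lemma \ref{cospan}, $\hT(\nu_*)=(T\nu)_*$. Moving each cograph to the other side
by adjunction, we see that (F), (G), (H) for $\al=\nu_*$ and $\be=\mu_*$ read
\[(e_X)_*\preceq\nu_*,\qquad(m_X\cdot T\nu\cdot\nu)_*\preceq\nu_*,\qquad
(Tf\cdot\nu)_*\preceq(\mu\cdot f)_*.\]
These are the three inequalities that define $\TMon$.
\end{proof}

To determine the Kleisli monoids, one does not have to know $m$.

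\begin{lem}\label{adjunction}
Let $\bbT$ be induced by a 2-adjunction $F\dv G:\CB\to\QCat$, where $\CB$ is a
locally ordered category. Then Kleisli monoid structures on $X$ correspond
bijectively to the morphisms $c:FX\to FX$ in $\CB$ with $c\leq1$ and
$c\leq c\cdot c$. The morphisms $(X,c)\to(Y,d)$ are the $\CQ$-functors $f$ with
$d\cdot Ff\leq Ff\cdot c$.
\end{lem}

\begin{proof}
Let $\nu$ and $\mu$ correspond to $c$ and $d$ under the order isomorphisms
$\QCat(X,TY)\cong\CB(FX,FY)$. Then $e_X$, $m_X\cdot T\nu\cdot\nu=Gc\cdot\nu$,
$\mu\cdot f$ and $Tf\cdot\nu$ correspond to $1$, $c\cdot c$, $d\cdot Ff$ and
$Ff\cdot c$, respectively.
\end{proof}

\section{The lax algebras of the four 2-monads}\label{Four}

We recall how the double monads are defined \cite{Stubbe17,LST}. The
order-reversing bijection $\QCat(Y,\PX)\cong\QCat(X,\PdY)$ of \eqref{bij} is
natural, since the transposes of $g^*\circ\phi\circ f_*$ are
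$f^!\cdot\olphi\cdot g$ and $g^{\ie}\cdot\ophi\cdot f$. Read in its two
directions, it gives two 2-adjunctions with $\CB=(\QCat)^{\rm coop}$, in which
both the 1-cells and the order are reversed. They induce the \emph{double
presheaf 2-monad} $\bbP\bbPd$ and the \emph{double copresheaf 2-monad}
$\bbPd\bbP$. We list them together with the adjunction that induces $\bbPd$:
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
\bbT&\CB&FX,\ Ff&GY,\ Gg&e_X&\iota_X\\ \hline
\bbPd&(\QDist)^{\rm co}&X,\ f_*&\PdY,\ g^{\opl}&\syd_X&1_{\PdX}\\
\bbP\bbPd&(\QCat)^{\rm coop}&\PdX,\ f^{\ie}&\PY,\ g^!
 &\sy_{\PdX}\cdot\syd_X&\sy_{\PdX}\\
\bbPd\bbP&(\QCat)^{\rm coop}&\PX,\ f^!&\PdY,\ g^{\ie}
 &(\sy_X)_{\ie}\cdot\syd_X&(\sy_X)_{\ie}
\end{array}\]
The adjunctions $f^{\ie}\dv f_{\ie}$ and $f_!\dv f^!$ give
$(f^{\ie})^!=(f_{\ie})_!$ and $(f^!)^{\ie}=(f_!)_{\ie}$, so the underlying
2-functors of the double monads are $\sP\sPd$ and $\sPd\sP$. In each row, the
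last column therefore defines a natural transformation $\iota:\sPd\to T$ with
$\iota\cdot\syd=e$.

A \emph{closure operation} is a $\CQ$-endofunctor $c$ with $1\leq c$ and
$c\cdot c=c$. On a separated $\CQ$-category it suffices to require $1\leq c$ and
$c\cdot c\leq c$. The structures to be obtained are as follows \cite{Shen,LST}.
\begin{itemize}
\item $\QCls$ consists of the \emph{$\CQ$-closure spaces} $(X,c)$, with $c$ a
closure operation on $\PX$. Its morphisms $f:(X,c)\to(Y,d)$ satisfy
$f_!\cdot c\leq d\cdot f_!$ or equivalently, as $f_!\dv f^!$,
$c\cdot f^!\leq f^!\cdot d$.
\item $\QInt$ consists of the \emph{$\CQ$-interior spaces} $(X,c)$, with $c$ a
closure operation on $\PdX$. Its morphisms satisfy
$c\cdot f^{\ie}\leq f^{\ie}\cdot d$.
\item $\Mon(\QDist)$ consists of the pairs $(X,c:X\oto X)$ with $1_X^*\preceq c$
and $c\circ c\preceq c$. Its morphisms satisfy $c(x,x')\preceq d(fx,fx')$ or,
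equivalently, $f_*\circ c\preceq d\circ f_*$.
\end{itemize}

\begin{thm}[Lai--Shen--Tholen]\label{main}
Each of the 2-monads $\bbP$, $\bbPd$, $\bbP\bbPd$, $\bbPd\bbP$ has exactly one
flat distributive law $\lam$ over $\bbP$ and exactly one flat lax extension to
$\QDist$, both given by \eqref{defT}. The law of $\bbPd$ is strict. Moreover,
\[\lamQAlg\ \cong\ \TQCat\ \cong\
\begin{cases}
\QCls&\text{if }\bbT=\bbP,\\
\Mon(\QDist)&\text{if }\bbT=\bbPd,\\
\QInt&\text{if }\bbT=\bbP\bbPd,\\
\QCls&\text{if }\bbT=\bbPd\bbP.
\end{cases}\]
\end{thm}

\begin{proof}
{\bf Step 1.} The 2-monads $\bbPd$, $\bbP\bbPd$ and $\bbPd\bbP$. By the table,
Theorem \ref{Kleisli} applies, and with it Theorem \ref{flat}. So $\TQCat$ is
described by the conditions $c\leq1$, $c\leq c\cdot c$ and
$d\cdot Ff\leq Ff\cdot c$ of Lemma \ref{adjunction}. Rewritten from $\CB$ to
$\QDist$ or $\QCat$, they are
\begin{align*}
&\bbPd:&&c:X\oto X,&&1_X^*\preceq c,&&c\circ c\preceq c,
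 &&f_*\circ c\preceq d\circ f_*;\\
&\bbP\bbPd:&&c:\PdX\to\PdX,&&1\leq c,&&c\cdot c\leq c,
 &&c\cdot f^{\ie}\leq f^{\ie}\cdot d;\\
&\bbPd\bbP:&&c:\PX\to\PX,&&1\leq c,&&c\cdot c\leq c,
 &&c\cdot f^!\leq f^!\cdot d.
\end{align*}
These are the definitions of $\Mon(\QDist)$, $\QInt$ and $\QCls$.

{\bf Step 2.} The 2-monad $\bbP$. Since $\sfs_X\cdot(\sy_X)_!=1$, Theorem
\ref{flat} applies, and $\hT\phi=(\phi^{\od})^*$ by \eqref{PandPd}. Let
$\al:X\oto\PX$ and $c=\ola{\al}$. Lemma \ref{KZ} shows that (f) means $1\leq c$,
and that $(\sfs_X)_*=\sy_{\PX}^*$. Hence
\[(\sfs_X)_*\circ\hT\al\circ\al=(\al^{\od}\cdot\sy_{\PX})^*\circ\al
=c^*\circ\al.\]
So (G) is equivalent to $c^*\circ\al\preceq\al$, which transposes to
$c\cdot c\leq c$. Finally, (h) is the defining condition for morphisms of
$\QCls$.

{\bf Step 3.} Strictness for $\bbT=\bbPd$. By Proposition \ref{dictionary} it is
enough to see that (E2)--(E5) are equalities. Here $\hT\phi=(\phi^{\opl})_*$ by
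\eqref{PandPd}, which settles (E2), and Lemma \ref{cospan} settles (E3). By the
Yoneda lemma, both sides of (E4) take the value $(\phi\circ\tau)(y)$ at
$(\tau,y)$. For (E5), Lemma \ref{KZ}(2) gives $m_X^*=(e_{TX})_*$, so that
\[\hT\hT\phi\circ m_X^*=(T(\phi^{\opl})\cdot e_{TX})_*
=(e_{TY}\cdot\phi^{\opl})_*=m_Y^*\circ\hT\phi.\qedhere\]
\end{proof}

\begin{rem}
The isomorphisms are the ones found in \cite{LST}. A Kleisli monoid $\nu$ has the
lax algebra structure $pt=TX(\nu-,t)$. For $\bbPd$ and $\bbPd\bbP$ one has
$\nu=\ophi$, with $\phi:X\oto X$ and $\phi:X\oto\PX$ respectively, and
$pt=t\rda\phi$. For $\bbP\bbPd$ one has $\nu=\olphi$ with $\phi:\PdX\oto X$, and
$pt=t\lda\phi$. These are the right Isbell and Kan adjoints that appear in
\cite[Sections 5--7]{LST}.
\end{rem}

\end{document}
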